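\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\vspace{2mm}\par\noindent
  \refstepcounter{subsection}{\thesubsection.} }
\newcommand{\tpoint}[1]{\point{\bf #1. ---} }
\newcommand{\epoint}[1]{\point{\em #1.} }
\newcommand{\bpoint}[1]{\point{\bf #1.} }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\pagestyle{plain}
\title{Mn\"ev-Sturmfels universality by sliding triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Vakil that incidence
schemes of points and lines exhibit all singularity types of finite type
over $\Z$. The proof has one building block, a triangle free to slide
vertically, and needs no division into cases, by characteristic or
otherwise.
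\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

\point Two pointed schemes have the same {\em singularity type} if they
can be joined by a chain of smooth morphisms of pointed schemes, each
going in either direction. Following \cite[\S 1]{v}, a scheme satisfies
{\em Murphy's Law} if, for each point $Q$ of each scheme $Y$ of finite
type over $\Z$, it has a point with the singularity type of $(Y,Q)$.

\epoint{Definition}\label{d:is}
An {\em incidence scheme} is the locally closed subscheme of
$(\proj^2_\Z)^M \times (\proj^{2\vee}_\Z)^N$ of configurations of marked
points $p_1, \dots, p_M$ and marked lines $l_1, \dots, l_N$ obeying a
list of requirements of the following kind.
\begin{enumerate}
\item[(i)] The points $p_1, p_2, p_3, p_4$ are $[0,0,1]$, $[0,1,0]$,
$[1,0,0]$, $[1,1,1]$.
\item[(ii)] Each incidence $p_i \in l_j$ is either required or forbidden.
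\item[(iii)] No two marked points coincide, and no two marked lines
coincide.
\item[(iv)] Every pair of marked lines is required to share a marked
point.
\item[(v)] There are three or more marked points on every marked line.
\end{enumerate}
Required incidences are imposed as equations. Forbidden incidences and
(iii) are open conditions.

Our purpose is to give a simpler proof of the following result, which
was stated as \cite[Thm.~3.1]{v} and proved by Lee and Vakil in
\cite{lv}.

\tpoint{Mn\"ev-Sturmfels Universality Theorem for Schemes}\label{t:main}
{\em Murphy's Law holds for the disjoint union of all incidence schemes.}

The proof gives the global form of the statement: {\em for every nonempty
affine scheme $Y$ of finite type over $\Z$, some incidence scheme is
isomorphic to an open subscheme of $Y \times \A^q_\Z$, for some $q$, that
surjects onto $Y$.} It uses no results from the literature on
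universality.

\epoint{Key features of the proof}
We would like to record a function $s$ on $Y$ by the vertical line $x=s$.
The obstacle is that two different functions can agree at a point, as $0$
and $\epsilon$ do on $\Spec \Z[\epsilon]/(\epsilon^2)$, and then
\ref{d:is}(iii) fails. We remove this obstacle before drawing anything.
After adding free variables, we write down generators that remain
pairwise distinct over every point of $Y$, with relations all of the one
form
\[
c - e = a(b-e).
\]
Such a relation says that some triangle with sides of slopes $0$, $1$,
$a$ has its vertices on the lines $x=e$, $x=b$, $x=c$. The triangle can
slide up and down along these lines, and this one parameter is enough to
avoid every unwanted incidence.

\epoint{History}
Universality for configurations is due to Mn\"ev \cite{m}, and
independently to Bokowski and Sturmfels \cite{bs}; it rests on von
Staudt's geometric constructions of sums and products. Lafforgue
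\cite[Thm.~I.14]{l} gave a version for schemes, in the global form above,
but for moduli spaces that do not involve \ref{d:is}(iv). The proof of
Lee and Vakil has separate configurations for equality, negation,
addition, and multiplication. It divides into cases according to the
values of the variables, and has a separate argument in characteristic
$2$. Cartwright \cite[\S 5]{c} proved universality for matroids in
arbitrary characteristic with explicit size bounds, again with a
configuration for each arithmetic operation. These three are the closest
precedents. (We make no attempt to keep our configurations small.)

Several ideas below are borrowed. Lafforgue and Cartwright translate by a
free variable to keep intermediate quantities away from special values,
and Lee and Vakil use general translations for the same purpose. Making
all variables distinct before doing any geometry is familiar over the
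real numbers, from Shor's normal form \cite{sh} and from \cite{kmm}.
Placing building blocks one at a time in general position is standard.
For $e=0$ our triangle is a form of von Staudt's multiplication, and the
recursion (R2) below is a variant of Horner's rule. What we add is the
presentation of \S \ref{s:structure}, which makes the generators distinct
over all of $Y$ at once, retains the scheme structure, and needs only the
triangle.

\section{Structure of the equations}\label{s:structure}

\bpoint{Strategy}\label{s:strategy}
Singularity types are local, so fix a nonempty affine scheme
$Y = \Spec A$, where $A$ is the quotient of $\Z[t_1, \dots, t_n]$ by
finitely many nonzero polynomials. In this section we give generators and
relations for a polynomial ring $B$ over $A$. In \S \ref{s:config} we
draw a vertical line for each generator and a triangle for each relation.
In \S \ref{s:together} we identify the resulting incidence scheme with an
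open subscheme of an affine space over $\Spec B$.

\bpoint{Notation and variables}\label{s:notation}
A {\em monomial} always has coefficient $1$, and $1$ is a monomial. First
adjoin a variable $t_0$ and the equation $t_0+1=0$, and replace each
minus sign in the other equations by a factor $t_0$. This does not change
$A$. Next substitute
\[
t_i = v_i + v_i' + v_i'' \qquad (0 \leq i \leq n),
\]
and write $v$ for the list of all $3(n+1)$ new variables. The equations
become $g_1 = \dots = g_r = 0$, where $r \geq 1$ and
\[
g_j = m_{j,1} + \dots + m_{j,d_j} \qquad (d_j \geq 1)
\]
is a sum of monomials in $v$, with repetitions allowed. Finally, take
further variables $w$ and $u = (u_1, \dots, u_r)$, and put
\[
B = \Z[v,w,u]/(g_1, \dots, g_r)
\;\cong\; A[v_0', v_0'', \dots, v_n', v_n'', w, u].
\]

Let $\cM$ be the set of monomials in $v$ and $w$ of degree at most $D$,
where $D$ is large enough that every $w^k m_{j,k}$ lies in $\cM$. Define
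\begin{equation}\label{e:z}
z_{j,k} = w^k \bigl( u_j + (1-w)(m_{j,1} + \dots + m_{j,k}) \bigr)
\qquad (1 \leq j \leq r,\ 0 \leq k \leq d_j).
\end{equation}
Our set of generators is
\[
S = \{0\} \cup \cM \cup \{ z_{j,k} \} \subset \Z[v,w,u].
\]
It contains all the variables, since $u_j = z_{j,0}$.

\tpoint{Lemma (the generators stay distinct)}\label{l:distinct}
{\em For every $Q \in Y$, with residue field $\kappa(Q)$, the map
$S \to B \otimes_A \kappa(Q)$ is injective.}

\begin{proof}
The target is the polynomial ring over $\kappa(Q)$ in the variables
$v_i'$, $v_i''$, $w$, $u_j$, and $v_i$ maps to $t_i(Q) - v_i' - v_i''$.
So the variables $v$ and $w$ map to pairwise non-proportional polynomials
of degree one. By unique factorization, the elements of $\{0\} \cup \cM$
have distinct images, and these do not involve $u$. The image of
$z_{j,k}$ involves $u_j$, with coefficient $w^k$, and no other member of
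$u$. It therefore determines $j$ and $k$.
\end{proof}

\bpoint{Reduction to one kind of relation}\label{s:relations}
By a {\em relation} we mean one of the following quadruples
$\rho = (a; e, b, c)$ of elements of $S$:
\[
\begin{array}{lll}
\text{(R1)} & (a;\ 0,\ m,\ am)
  & \text{for } a, m, am \in \cM \text{ with } a \neq 1, \\[1mm]
\text{(R2)} & (w;\ w^k m_{j,k},\ z_{j,k-1},\ z_{j,k})
  & \text{for } 1 \leq j \leq r,\ 1 \leq k \leq d_j, \\[1mm]
\text{(R3)} & (w^{d_j};\ 0,\ z_{j,0},\ z_{j,d_j})
  & \text{for } 1 \leq j \leq r.
\end{array}
\]
In each of them $a \in \cM \setminus \{1\}$, the elements $e$, $b$, $c$
are distinct, and
\begin{equation}\label{e:rel}
c - e = a(b-e) \quad \text{in } B.
\end{equation}
This is clear for (R1). For (R2) and (R3), formula \eqref{e:z} gives
\begin{equation}\label{e:horner}
z_{j,k} = w z_{j,k-1} + (1-w) w^k m_{j,k}, \qquad
z_{j,d_j} - w^{d_j} z_{j,0} = w^{d_j} (1-w) g_j .
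\end{equation}

\tpoint{Lemma (the relations suffice)}\label{l:present}
{\em Let $C$ be a ring, and $s \mapsto \bar s$ a function $S \to C$ with
$\bar 0 = 0$ and $\bar 1 = 1$. Suppose that $\bar w$ and $1 - \bar w$ are
units, and that $\bar c - \bar e = \bar a (\bar b - \bar e)$ for every
relation. Then there is a unique homomorphism $B \to C$ taking each
$s \in S$ to $\bar s$.}

\begin{proof}
Let $\phi \colon \Z[v,w,u] \to C$ be the unique homomorphism agreeing
with the given function on the variables. The two agree on $\cM$ by (R1)
and induction on the degree. They then agree on the $z_{j,k}$ by (R2) and
induction on $k$. Now (R3) and \eqref{e:horner} give
$\bar w^{d_j} (1 - \bar w) \phi(g_j) = 0$. Hence $\phi(g_j) = 0$, and
$\phi$ factors through $B$.
\end{proof}

\section{The configuration}\label{s:config}

We write $(x,y)$ for $[x,y,1]$, and call such points {\em finite}. Thus
$p_1 = (0,0)$ and $p_4 = (1,1)$, while $p_2$ and $p_3$ are the vertical
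and horizontal directions.

\bpoint{The marked lines}\label{s:lines}
Take a new variable $h_\rho$ for each relation $\rho$, and let
$Z = \Spec B[\{h_\rho\}]$, an affine space over $Y$. Over $Z$ we mark
\begin{itemize}
\item the line at infinity $l_\infty$, and the diagonal
$\Delta \colon y = x$;
\item the vertical line $V_s \colon x = s$, for each $s \in S$;
\item the three {\em sides} of a triangle, for each relation
$\rho = (a;e,b,c)$:
\[
y = h_\rho + (x - e), \qquad y = h_\rho + a(x - e), \qquad
y = h_\rho + (c - e).
\]
\end{itemize}
By \eqref{e:rel}, the {\em vertices} of this triangle
(Figure~\ref{f:triangle}) are
\[
(e,\ h_\rho), \qquad (c,\ h_\rho + c - e), \qquad (b,\ h_\rho + c - e).
\]
We call $\Delta$ and the sides the {\em sloped} lines. Their slopes are
elements of $\{0\} \cup \cM$. All of these elements occur, since (R1)
includes $(a;0,1,a)$ for each $a \in \cM \setminus \{1\}$.

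\begin{figure}[ht]
\setlength{\unitlength}{0.9mm}
\begin{picture}(80,60)(0,-2)
\multiput(20,4)(0,4){13}{\line(0,1){2}}
\multiput(40,4)(0,4){13}{\line(0,1){2}}
\multiput(60,4)(0,4){13}{\line(0,1){2}}
\thicklines
\put(20,8){\line(1,1){40}}
\put(20,8){\line(1,2){20}}
\put(40,48){\line(1,0){20}}
\put(20,8){\circle*{1.8}}
\put(40,48){\circle*{1.8}}
\put(60,48){\circle*{1.8}}
\put(27,31){\makebox(0,0){$a$}}
\put(50,33){\makebox(0,0){$1$}}
\put(50,52){\makebox(0,0){$0$}}
\put(17,8){\makebox(0,0)[r]{$(e,h_\rho)$}}
\put(20,0){\makebox(0,0){$V_e$}}
\put(40,0){\makebox(0,0){$V_b$}}
\put(60,0){\makebox(0,0){$V_c$}}
\end{picture}
\caption{The triangle for $c-e=a(b-e)$, with sides labeled by slope}
\label{f:triangle}
\end{figure}

\bpoint{The marked points}\label{s:points}
We mark the following points, require the incidences listed, and forbid
all others.
\begin{itemize}
\item The point $p_2$ lies on $l_\infty$ and on every $V_s$.
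\item For $a \in \{0\} \cup \cM$, a point $P_a$ lies on $l_\infty$ and on
the lines listed with slope $a$ in \S \ref{s:lines}.
\item Each vertex of each triangle lies on its two sides and on its
vertical line ($V_e$, $V_b$, or $V_c$).
\item For each pair of marked lines not yet sharing a point, a further
point lies on those two lines. As in \cite{lv}, these are called
{\em bystander points}.
\end{itemize}
We take $p_3$ to be $P_0$, and $p_1$ and $p_4$ to be the bystander points
$\Delta \cap V_0$ and $\Delta \cap V_1$.

Now forget the equations of the lines, and keep only their labels and
this list of incidences. Let $X$ be the scheme defined from these data by
\ref{d:is}(i)--(iii). Condition (iv) holds by construction. For (v), a
sloped line meets $l_\infty$, $V_0$, $V_1$ in three different marked
points; a vertical line meets $l_\infty$, $\Delta$, and a side of slope
$1$ in three different marked points; and $l_\infty$ contains $p_2$,
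$P_0$, $P_1$. So $X$ is an incidence scheme.

\tpoint{Lemma (no unwanted incidences)}\label{l:slide}
{\em Let $B \to K$ be a homomorphism to an infinite field, such that
$S \to K$ is injective. For suitable values $h_\rho \in K$, the lines of
\S \ref{s:lines} and their intersection points form a $K$-point of $X$.}

\begin{proof}
As $S \to K$ is injective, the vertical lines are distinct, and different
slopes remain different. So the incidences at infinity are exactly those
prescribed. It remains to make the sloped lines distinct, and to ensure
that a finite point on three or more lines is a vertex, lying only on its
three prescribed lines. The other finite intersections are then exactly
the bystander points.

This holds for $\Delta$ and the vertical lines alone. Add the triangles
one at a time. Changing $h_\rho$ translates the new triangle vertically.
So a side passes through a given finite point for just one value of
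$h_\rho$, and a vertex lies on a given sloped line for just one value. We
can therefore choose $h_\rho$ so that
\begin{enumerate}
\item[(a)] no new side contains a finite intersection point of two old
lines, and
\item[(b)] no new vertex lies on an old sloped line.
\end{enumerate}
The new sides have distinct slopes $1$, $a$, $0$, and they differ from
the old lines by (b). By (a), old finite intersection points acquire no
new lines, and a finite point on a new side and two other lines must be a
new vertex. A new vertex lies on just two new sides, since $e$, $b$, $c$
are distinct in $K$. It lies on just one vertical line, and by (b) on no
other old line.
\end{proof}

\section{Putting the pieces together}\label{s:together}

\tpoint{Proposition}\label{p:open}
{\em The lines of \S \ref{s:lines} define an isomorphism from an open
subscheme $U \subset Z$ onto $X$.}

\begin{proof}
Over any base, two lines that are distinct in every fiber meet in a
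unique section of $\proj^2$, given by the cross product of their
coefficient vectors. Dually, two such points lie on a unique line. Each
marked point is on at least two marked lines, so a point of $X$ with
values in any ring is determined by its lines.

Restrict to the open subscheme of $Z$ where the marked lines are pairwise
distinct. There we define the bystander points by intersection, the
vertices by the formulas of \S \ref{s:lines}, and $p_2$ and $P_a$ as
$[0,1,0]$ and $[1,a,0]$. Condition \ref{d:is}(i) and all required
incidences hold identically. The remaining conditions define an open
subscheme $U$, and we obtain a morphism $U \to X$. We show that
$U(C) \to X(C)$ is bijective for every ring $C$.

Take a configuration in $X(C)$. By \ref{d:is}(i), $l_\infty$ is the line
at infinity and $\Delta$ is $y=x$. The line $V_s$ contains $p_2$ and
misses $p_3$, so it is $x = \bar s$ for a unique $\bar s \in C$. We have
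$\bar 0 = 0$ and $\bar 1 = 1$, since $p_1 \in V_0$ and $p_4 \in V_1$. As
$V_w$ differs from $V_0$ and $V_1$ in every fiber, $\bar w$ and
$1 - \bar w$ are units. The point $P_a$ is on $l_\infty$ and off $V_0$,
so it is $[1, \mu_a, 0]$ for some $\mu_a \in C$; here $\mu_0 = 0$ since
$P_0 = p_3$, and $\mu_1 = 1$ since $P_1 \in \Delta$. A sloped line
through $P_a$ misses $p_2$, so it has the form
$y = \mu_a x + \text{constant}$.

Consider the triangle of $\rho = (a;e,b,c)$. Its vertices are off
$l_\infty$, so they lie in $C^2$. Write the vertex on $V_e$ as
$(\bar e, \bar h_\rho)$. This vertex determines two sides, and the vertex
on $V_c$ then determines the third:
\[
y = \bar h_\rho + (x - \bar e), \qquad
y = \bar h_\rho + \mu_a (x - \bar e), \qquad
y = \bar h_\rho + (\bar c - \bar e).
\]
The last two meet on $V_b$, so
\[
\bar c - \bar e = \mu_a (\bar b - \bar e).
\]
For the relation $(a;0,1,a)$, this reads $\mu_a = \bar a$. The hypotheses
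of Lemma~\ref{l:present} therefore hold, and $s \mapsto \bar s$,
$h_\rho \mapsto \bar h_\rho$ defines a $C$-point of $Z$. It is the unique
one whose lines are the given lines. Since the lines determine the marked
points, it lies in $U(C)$ and maps to the given configuration.
\end{proof}

\bpoint{Proof of Theorem~\ref{t:main}}
By Proposition~\ref{p:open}, the composite
\[
X \cong U \hookrightarrow Z \cong Y \times \A^q_\Z \longrightarrow Y
\]
is smooth. Let $Q$ be any point of $Y$, and let $K$ be the fraction field
of the polynomial ring $B \otimes_A \kappa(Q)$. Then $K$ is infinite, and
$S \to K$ is injective by Lemma~\ref{l:distinct}. Lemma~\ref{l:slide}
gives a $K$-point of $X$ lying over $Q$. Thus $X \to Y$ is surjective,
and the singularity type of $(Y,Q)$ appears on $X$. \qed

}

\begin{thebibliography}{[KMM]}
\bibitem[BS]{bs} J. Bokowski and B. Sturmfels, {\em Computational
Synthetic Geometry}, Lecture Notes in Math.\ {\bf 1355}, Springer, 1989.
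\bibitem[C]{c} D. Cartwright, {\em Lifting matroid divisors on tropical
curves}, Res.\ Math.\ Sci.\ {\bf 2} (2015); arXiv:1502.03759.
\bibitem[KMM]{kmm} E. J. Kim, A. de Mesmay, and T. Miltzow,
{\em Representing matroids over the reals is
$\exists\mathbb{R}$-complete}, Discrete Math.\ Theor.\ Comput.\ Sci.\
{\bf 26} (2024), no.\ 2, paper 10.
\bibitem[L]{l} L. Lafforgue, {\em Chirurgie des Grassmanniennes}, CRM
Monograph Series {\bf 19}, Amer.\ Math.\ Soc., 2003.
\bibitem[LV]{lv} S. H. Lee and R. Vakil, {\em Mn\"ev-Sturmfels
universality for schemes}, in {\em A Celebration of Algebraic Geometry},
Clay Math.\ Proc.\ {\bf 18}, 457--468, Amer.\ Math.\ Soc., 2013;
arXiv:1202.3934.
\bibitem[M]{m} N. Mn\"ev, {\em The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, in {\em Topology and Geometry --- Rohlin Seminar}, Lecture
Notes in Math.\ {\bf 1346}, 527--543, Springer, 1988.
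\bibitem[Sh]{sh} P. Shor, {\em Stretchability of pseudolines is NP-hard},
in {\em Applied Geometry and Discrete Mathematics}, DIMACS Ser.\ Discrete
Math.\ Theoret.\ Comput.\ Sci.\ {\bf 4}, 531--554, Amer.\ Math.\ Soc.,
1991.
\bibitem[V]{v} R. Vakil, {\em Murphy's law in algebraic geometry:
Badly-behaved deformation spaces}, Invent.\ Math.\ {\bf 164} (2006),
569--590.
\end{thebibliography}
\end{document}
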